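\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oPi}{\overline{\Pi}}

\begin{document}

\title{Necessary and sufficient conditions for local estimates of first
passage times of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doney and Rivero obtained a saddle point estimate for the density of the first
passage time of a subordinator, under stochastic compactness and Fourier
integrability assumptions. We give necessary and sufficient conditions for this
estimate in four ranges of time and level. It holds throughout the lower tail
if and only if the subordinator is in the Feller class at zero and at infinity.
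At large times and low levels it holds if and only if the tilted laws have
bounded skewness and one explicit integral is bounded, and the relative error
is then $O(1/t)$. At higher levels the integrability assumption is superfluous
for time intervals of fixed length, while for the density it can be replaced by
the boundedness of that density. It cannot simply be dropped.
\end{abstract}

\section{Introduction and main results}

Let $X$ be an unkilled subordinator with drift $b\ge0$ and L\'evy measure
$\Pi\neq0$, so that $\EE e^{-\lambda X_t}=e^{-t\psi(\lambda)}$, where
\[
\psi(\lambda)=b\lambda+\psi_*(\lambda),\qquad
\psi_*(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda y})\Pi(dy).
\]
Our subject is the local behaviour of the law of $T_x=\inf\{t>0:X_t>x\}$ near
times $t$ by which $X$ has very probably passed $x$. The level is crossed by a
jump or, if $b>0$, possibly by creeping. For $0<\Delta\le\infty$ we put
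\begin{align*}
h^J_x(t,\Delta)&=\PP(t<T_x\le t+\Delta,\ X_{T_x}>x),\\
h^C_x(t,\Delta)&=\PP(t<T_x\le t+\Delta,\ X_{T_x}=x).
\end{align*}
With $\oPi(y)=\Pi(y,\infty)$, the compensation formula shows that on the jump
event $T_x$ has the density
\[
h^J_x(t)=\EE\big(\oPi(x-X_t);\,X_t\le x\big).
\]

Write $H(\lambda)=\psi(\lambda)-\lambda\psi'(\lambda)$,
$\sigma^2=-\psi''$ and $\mu=\EE X_1\le\infty$. For $b<x/t<\mu$ let $\rho$ solve
$\psi'(\rho)=x/t$, and set
\[
s=\sqrt t\,\sigma(\rho),\qquad G=\frac{e^{-tH(\rho)}}{\sqrt{2\pi}\,s},\qquad
d_\Delta=\frac{1-e^{-\Delta\psi(\rho)}}{\psi(\rho)}.
\]
Jain and Pruitt \cite{JP} showed that $\PP(X_t\le x)\to0$ exactly when
$tH(\rho)\to\infty$. The main theorem of Doney and Rivero
\cite[Theorem 2]{DR} consists of the estimates
\begin{align}
h^J_x(t)&=\frac{\psi_*(\rho)}{\rho}\,G\,(1+o(1)),\tag{D}\label{D}\\
h^J_x(t,\Delta)&=\frac{\psi_*(\rho)}{\rho}\,d_\Delta\,G\,(1+o(1)),
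\tag{J}\label{J}\\
h^C_x(t,\Delta)&=b\,d_\Delta\,G\,(1+o(1)).\tag{C}\label{C}
\end{align}
To recall their assumptions, let
\[
K_\Pi(z)=z^{-2}\int_{(0,z]}y^2\Pi(dy),\qquad
\Lambda_\lambda(\theta)=\int(1-\cos\theta y)e^{-\lambda y}\Pi(dy).
\]
The Feller class conditions $SC_0$ and $SC_\infty$ say that
$\limsup\oPi(z)/K_\Pi(z)<\infty$ as $z\to0$ and as $z\to\infty$ respectively.
Doney and Rivero assume $SC_0$ when $\rho\to\infty$, $SC_\infty$ when
$\rho\to0$, and a strong non-lattice condition in between. In the last two
cases they also assume that, for some $t_0$,
\begin{equation}
\int_1^\infty e^{-t_0\Lambda_0(\theta)}
\frac{1+|\psi_*(-i\theta)|}{\theta}\,d\theta<\infty.\tag{H}\label{H}
\end{equation}

Later work has given other sufficient conditions. The corresponding estimate
for the density of $X_t$ was proved by Grzywny, Le\.zaj and Trojan \cite{GLT}
under lower scaling of $\sigma^2$, and by Cho and Kim \cite{CK} under
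conditions on a density of $\Pi$. The closest work is that of Ascione, Savov
and Toaldo \cite{AST}. They prove \eqref{D} as $t\to\infty$ and
$x/t\downarrow b$ when
\begin{equation}\label{AST}
\liminf_{z\to0}\frac{K_\Pi(z)}{\log(1/z)}>0,\qquad
\limsup_{\lambda\to\infty}\frac{\lambda\psi'''(\lambda)}{\sigma^2(\lambda)}<\infty,
\end{equation}
and have companion results for the other ranges of $x/t$. They give explicit
error terms, and also treat derivatives and killing, which we do not consider.
Our aim is to find conditions that are necessary as well as sufficient.

The gamma process, $\psi(\lambda)=\log(1+\lambda)$, shows what to expect. It
satisfies neither $SC_0$ nor \eqref{AST}. For fixed $t$ and $x\to0$ we have
$h^J_x(t)\sim\log(1/x)\,x^t/\Gamma(t+1)$, so that
\begin{equation}\label{gamma}
\frac{h^J_x(t)}{G\psi_*(\rho)/\rho}\longrightarrow
\frac{\sqrt{2\pi t}\,(t/e)^t}{\Gamma(t+1)}=1-\frac1{12t}+O(t^{-2}).
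\end{equation}
Thus $tH(\rho)\to\infty$ is not enough for \eqref{D}, while $t\to\infty$ may
be. The quantity that separates these cases is the skewness of the tilted law
at time one,
\[
\gamma(\lambda)=\psi'''(\lambda)/\sigma^3(\lambda).
\]

We use the following frameworks, in which $b<x/t<\mu$ always.
\begin{itemize}
\item[(I)] $t\to\infty$ and $\liminf\rho>0$.
\item[(II)] $tH(\rho)\to\infty$ and $\liminf\rho>0$.
\item[(III)] $tH(\rho)\to\infty$ and $\limsup\rho<\infty$.
\item[(G)] $t\to\infty$ and $0<\liminf\rho\le\limsup\rho<\infty$.
\item[(G$'$)] $t\rho^2/\log^2(2+1/\rho)\to\infty$ and $\limsup\rho<\infty$.
\end{itemize}
A statement holds in a framework if it holds along every sequence of pairs
$(t,x)$ of that type; this is how uniformity in $x$ is expressed. Note that (G)
is contained in (I), (III) and (G$'$), and that (I) is contained in (II).

Three integral conditions will appear, each required for some $t_0>0$. With
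\[
w_\lambda(\theta)=\frac{\lambda\,\psi_*(\lambda+\theta)}
{(\lambda+\theta)\,\psi_*(\lambda)}\le1,
\]
they are
\begin{gather}
\limsup_{\lambda\to\infty}\ \sigma(\lambda)\int_0^\infty
e^{-t_0\Lambda_\lambda(\theta)}w_\lambda(\theta)\,d\theta<\infty,
\tag{H1}\label{H1}\\
\int_1^\infty e^{-t_0\Lambda_0(\theta)}
\Big(\int_{(0,1/\theta]}y\,\Pi(dy)\Big)d\theta<\infty,\tag{H2}\label{H2}\\
\int_1^\infty e^{-t_0\Lambda_0(\theta)}\,d\theta<\infty.\tag{AC}\label{AC}
\end{gather}
Every finite $\Pi$ satisfies \eqref{H2}. We call $\Pi$ non-lattice if it is not
carried by $d\mathbb Z$ for any $d>0$.

The first two theorems concern low levels.

\begin{theorem}\label{T1}
For any subordinator the following are equivalent.
\begin{itemize}
\item[(a)] \eqref{D} holds in {\rm(I)}.
\item[(b)] $\limsup_{\lambda\to\infty}\gamma(\lambda)<\infty$ and \eqref{H1}
holds.
\item[(c)] \eqref{D} and \eqref{J} hold in {\rm(I)} with $O(1/t)$ in place of
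$o(1)$, uniformly for $0<\Delta\le\infty$.
\end{itemize}
In that case \eqref{C} holds in {\rm(I)} uniformly for $\Delta\ge\delta/\rho$,
for each $\delta>0$. If moreover \eqref{H1} holds with $w_\lambda$ replaced by
$1$, then \eqref{C} holds with error $O(1/t)$ uniformly for
$0<\Delta\le\infty$.
\end{theorem}

By \eqref{gamma} and Corollary \ref{C2} below, the order $1/t$ cannot be
improved.

\begin{theorem}\label{T2}
The estimate \eqref{D} holds in {\rm(II)} if and only if $SC_0$ holds. In that
case \eqref{D}, \eqref{J} and \eqref{C} hold in {\rm(II)} with error
$O(1/(tH(\rho)))$, uniformly for $0<\Delta\le\infty$.
\end{theorem}

The next two theorems cover the cases in which \cite{DR} uses \eqref{H}. The
framework (G$'$) allows $x/t\to\mu$ with no assumption on the large jumps.

\begin{theorem}\label{T3}
Let $\Pi$ be non-lattice. Work in {\rm(G$'$)}, or in {\rm(III)} assuming
$SC_\infty$.
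\begin{itemize}
\item[(i)] \eqref{J} and \eqref{C} hold uniformly for
$\delta\le\Delta\le\infty$, for each $\delta>0$.
\item[(ii)] Under \eqref{H2}, \eqref{D} holds and \eqref{J} holds uniformly for
$0<\Delta\le\infty$.
\item[(iii)] Under \eqref{AC}, \eqref{C} holds uniformly for
$0<\Delta\le\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
\begin{itemize}
\item[(i)] \eqref{D} holds in {\rm(G)} if and only if $\Pi$ is non-lattice and
$h^J_x(t)=O(1)$ in {\rm(G)}.
\item[(ii)] \eqref{D} holds in {\rm(III)} if and only if $\Pi$ is non-lattice,
$SC_\infty$ holds, and $h^J_x(t)=O(1)$ in {\rm(III)}.
\end{itemize}
In either case \eqref{J} then holds in the same framework, uniformly for
$0<\Delta\le\infty$.
\end{theorem}

\begin{corollary}\label{C1}
\eqref{D} holds along every sequence with $tH(\rho)\to\infty$ if and only if
both $SC_0$ and $SC_\infty$ hold.
\end{corollary}

\begin{corollary}\label{C2}
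Each of the following, as $\lambda\to\infty$, implies the statements
{\rm(a)--(c)} of Theorem \ref{T1}.
\begin{itemize}
\item[(i)] $\gamma^2(\lambda)=O(1/\log\log\lambda)$. In this case \eqref{H1}
holds with $w_\lambda$ replaced by $1$.
\item[(ii)] $\lambda\psi'''(\lambda)=O(\sigma^2(\lambda))$,
$\liminf\lambda\sigma(\lambda)>0$ and
$\limsup\lambda\psi_*'(\lambda)/\psi_*(\lambda)<1$.
\end{itemize}
\end{corollary}

The conditions \eqref{AST} give $\gamma^2=O(1/\log\lambda)$, so they are a
special case of (i). Case (ii) includes the gamma process. It also includes
$\Pi=\sum_{j\ge1}\delta_{2^{-j}}$, for which $X_t$ has no density for any $t$,
because $\Lambda_0(2\pi2^j)$ is bounded.

Our last result shows that the hypotheses above are sharp.

\begin{proposition}\label{P}
\begin{itemize}
\item[(i)] \eqref{H2} holds if and only if $x\mapsto h^J_x(t)$ is bounded for
some $t$. It is implied by \eqref{H}.
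\item[(ii)] Suppose that $\Pi$ has an atom. If \eqref{D} holds in {\rm(G)},
then \eqref{H2} holds. If $b>0$ and \eqref{C} holds in {\rm(G)} uniformly for
$0<\Delta\le1$, then \eqref{AC} holds.
\item[(iii)] Let $m(\lambda)\ge1$ be non-decreasing with
$m(\lambda)=o(\log\log\lambda)$. There is a non-lattice $\Pi$ of bounded
support with $\gamma^2(\lambda)=O(1/m(\lambda))$ as $\lambda\to\infty$, for
which \eqref{D} fails in {\rm(G)}.
\end{itemize}
\end{proposition}

\begin{remark}
By (iii), \eqref{H} cannot just be deleted from \cite[Theorem 2]{DR}, and the
iterated logarithm in Corollary \ref{C2} is optimal. For atomless $\Pi$ we do
not reduce the boundedness condition of Theorem \ref{T4} to an explicit
condition on $\Pi$; there we prove only that \eqref{H2} is sufficient.
\end{remark}

\begin{remark}
The arXiv version of \cite{DR} states \eqref{C} under \eqref{H} uniformly for
$0<\Delta\le\Delta_0$. This needs a correction as $\Delta\downarrow0$. Take
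$b=1$ and $\Pi(dy)=\delta_1(dy)+1_{\{y<1/2\}}dy/(y\log(1/y))$. Then
$\Lambda_0(\theta)\sim\log\log\theta$ and
$|\psi_*(-i\theta)|=O(\log\log\theta)$. So \eqref{H} holds and \eqref{AC}
fails, and Proposition \ref{P}(ii) applies.
\end{remark}

The change of measure and the variables $Z$ and $W$ of Section 2 are taken from
\cite{DR}. Bounds on standardized cumulants are a familiar sufficient condition
for uniform saddle point approximations, see \cite{Jensen}; the point of
Section 3.2 is their necessity. Lemma \ref{LF}(a),(b) are concentration
inequalities of Esseen's type \cite{Esseen}. The first step of Section 4 is a
local limit theorem of Stone's type \cite{Stone}, and Theorem \ref{T4} is an
analogue of Gnedenko's boundedness criterion in the local limit theorem for
densities.

\section{Preliminaries}

Positive constants $c,C$ may change from line to line. They may depend on $X$
and on the bounds for $\rho$ in the framework at hand. The standard normal
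density is $\phi$. We put $Q_\Pi=\oPi+K_\Pi$ and
\begin{gather*}
a(\lambda)=\frac{\psi'''(\lambda)}{\sigma^2(\lambda)}
=\gamma(\lambda)\sigma(\lambda),\qquad
\kappa_\lambda(z)=z^{-2}\int_{(0,z]}y^2e^{-\lambda y}\Pi(dy),\\
F_{t,\lambda}(\Theta)=\int_{-\Theta}^{\Theta}e^{-t\Lambda_\lambda(\theta)}d\theta.
\end{gather*}
Observe that $(1/\sigma)'=\gamma/2$, and that $a(\lambda)$ is the mean of the
probability measure $\sigma^{-2}(\lambda)y^2e^{-\lambda y}\Pi(dy)$. We use the
elementary relations (see \cite[Lemma 5.1]{JP})
\begin{equation}\label{JP}
\frac{Q_\Pi(1/\lambda)}{2e}\le H(\lambda)\le Q_\Pi(1/\lambda),\qquad
\frac{K_\Pi(1/\lambda)}{e}\le\lambda^2\sigma^2(\lambda)=\lambda H'(\lambda)
\le2H(\lambda).
\end{equation}
In particular $H$ increases and $H(\lambda)/\lambda^2$ does not increase.

\begin{lemma}\label{LE}
\begin{itemize}
\item[(a)] $SC_0$ is equivalent to each of $\liminf\lambda^2\sigma^2/H>0$ and
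$\limsup\gamma^2H<\infty$, as $\lambda\to\infty$. It implies that on each
half-line $[\rho_0,\infty)$, $\rho_0>0$, we have $a(\lambda)\le C/\lambda$ and
$H(\lambda)/\lambda^\alpha$ is non-decreasing for some $\alpha>0$. The same is
true for $SC_\infty$, with $\lambda\to0$ and intervals $(0,\rho_0]$.
\item[(b)] $\Lambda_\lambda(\theta)\ge\kappa_\lambda(1/|\theta|)/3$. If
$|\theta|\le1/a(\lambda)$ then
$\Lambda_\lambda(\theta)\ge\sigma^2(\lambda)\theta^2/3$. Hence
$F_{t,\lambda}(1/a(\lambda))\le C/(\sqrt t\,\sigma(\lambda))$.
\item[(c)] Suppose that $a(\lambda)\to0$ as $\lambda\to\infty$. For
$0<z\le2a(\rho)$ there is $\lambda\ge\rho$ with $2a(\lambda)=z$, and then
$\kappa_\rho(z)\ge1/(8\gamma^2(\lambda))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We argue at either end. The Feller condition gives
$\lambda H'=\lambda^2\sigma^2\ge\alpha H$ by \eqref{JP}. This inequality makes
$H/\lambda^\alpha$ non-decreasing, so $Q_\Pi(Mz)\le Q_\Pi(z)/2$ for a large
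fixed $M$. Therefore
\[
Q_\Pi(Mz)\le Q_\Pi(z)-Q_\Pi(Mz)\le M^2K_\Pi(Mz),
\]
which is the Feller condition again. The same inequality gives
\[
\psi'''(\lambda)\le\sigma^2(\lambda/2)/\lambda\le CH(\lambda)/\lambda^3
\le C\sigma^2(\lambda)/\lambda,
\]
so $a\le C/\lambda$ and $\gamma^2H\le C$. Conversely, if $\gamma^2H\le C$ then
\[
\big(\sqrt H/\sigma\big)'=\frac{\lambda\sigma}{2\sqrt H}+\frac{\gamma\sqrt H}2
\le C.
\]
Integrating, and using $\sqrt H/\sigma\to0$ at $0$, we get
$\sqrt H/\sigma\le C\lambda$ at the end in question.

(b) Use $1-\cos u\ge u^2/3$ for $|u|\le2$, and $1-\cos u\ge u^2/2-|u|^3/6$.

(c) The function $a$ is continuous, and Markov's inequality gives
$\int_{(0,2a(\lambda)]}y^2e^{-\lambda y}\Pi(dy)\ge\sigma^2(\lambda)/2$.
\end{proof}

We now tilt. Fix $t,\lambda>0$; unless we say otherwise, $\lambda=\rho$. Let
$Y$, $Z$, $W$ be independent, with
\begin{gather*}
\PP(Y\in dy)=e^{t\psi(\lambda)-\lambda y}\PP(X_t\in dy),\qquad
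\PP(Z\in dy)=k(y)dy=\frac{\lambda e^{-\lambda y}\oPi(y)}{\psi_*(\lambda)}dy,\\
\PP(W\in dy)=\frac{\psi(\lambda)e^{-\lambda y}}{1-e^{-\Delta\psi(\lambda)}}
\int_0^\Delta\PP(X_v\in dy)\,dv .
\end{gather*}
The law of $Y$ is infinitely divisible, with drift $bt$ and L\'evy measure
$te^{-\lambda y}\Pi(dy)$. Its characteristic function $\widehat Y$ has modulus
$e^{-t\Lambda_\lambda}$. For $\lambda=\rho$ its mean is $x$ and its variance is
$s^2$. Also $\EE e^{-\theta Z}=w_\lambda(\theta)$. Since
$\psi(\lambda)/2\le\psi(\lambda/2)\le\psi(\lambda)$, and likewise for $\psi_*$,
\begin{equation}\label{ZW}
\EE e^{\lambda Z/2}\le2,\qquad \EE e^{\lambda W/2}\le2 .
\end{equation}
Put $g(z)=\EE k(z-Y)$, where $k=0$ on $(-\infty,0)$. Then, for every $z$,
\begin{equation}\label{tilt}
h^J_z(t)=\frac{\psi_*(\lambda)}{\lambda}e^{\lambda z-t\psi(\lambda)}g(z),\qquad
h^J_x(t,\Delta)=\frac{\psi_*(\rho)}{\rho}d_\Delta e^{-tH(\rho)}\EE g(x-W),
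\end{equation}
the second identity being for $\lambda=\rho$. So \eqref{D} and \eqref{J} say
that $sg(x)$ and $s\,\EE g(x-W)$ tend to $\phi(0)$.

Let $g^r(z)=r^{-1}\PP(z-r<Y\le z)$, and let $V$ be uniform on $(0,1)$. A
non-increasing right-continuous probability density $j$ on $[0,\infty)$ is the
density of $VR_j$, where $R_j$ is independent of $V$ and has law $-r\,dj(r)$.
For every $z$,
\begin{equation}\label{mix}
\EE j(z-Y)=\EE g^{R_j}(z).
\end{equation}
For $j=k$ we write $R=R_k$ and take $Z=VR$. Here
\begin{equation}\label{dk}
-dk(r)=\frac{\lambda e^{-\lambda r}}{\psi_*(\lambda)}
\big(\Pi(dr)+\lambda\oPi(r)dr\big).
\end{equation}

\begin{lemma}\label{LF}
Write $F=F_{t,\lambda}$, with $\lambda\ge0$. The constants here are absolute.
\begin{itemize}
\item[(a)] The integral of $e^{-t\Lambda_\lambda}$ over any interval of length
$\Theta$ is at most $2F(\Theta)$. Hence $F(K\Theta)\le6KF(\Theta)$ for $K\ge1$.
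\item[(b)] If $Y'$ is an independent copy of $Y$, then
$\PP(|Y-Y'|<r)\ge c\,rF_{2t,\lambda}(1/r)$.
\item[(c)] $F(2/z)\le\big(1+Ce^{-t\kappa_\lambda(z)/4}\big)F(1/z)$ for all
$z>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $e^{-t\Lambda_\lambda}$ is a characteristic function, and
$T(\theta)=(1-|\theta|/\Theta)_+$ has a non-negative Fourier transform. So
$\int T(\theta-\theta_0)e^{-t\Lambda_\lambda(\theta)}d\theta$ is largest at
$\theta_0=0$, where it is at most $F(\Theta)$. Finally $T\ge1/2$ on
$[-\Theta/2,\Theta/2]$.

(b) Take $\Theta=2/r$ in $T$, and put $p_l=\PP(lr\le Y<(l+1)r)$. By Parseval's
identity and the Cauchy--Schwarz inequality,
\[
rF_{2t,\lambda}(1/r)\le4\,\EE\min\Big(1,\frac{r^2}{(Y-Y')^2}\Big)
\le C\sum_{l,l'}\frac{p_lp_{l'}}{1+(l-l')^2}\le C\sum_lp_l^2 ,
\]
and the last sum is at most $\PP(|Y-Y'|<r)$.

(c) Put $\kappa=t\kappa_\lambda(z)$. Split $t\Lambda_\lambda=A_1+A_2$ according
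to the jumps $y\le z$ and $y>z$, and let $F_2$ be the analogue of $F$ for
$A_2$. For $|\theta|\le2/z$ we have
$\kappa z^2\theta^2/3\le A_1(\theta)\le\kappa z^2\theta^2/2$. Applying (a) to
$F_2$,
\begin{align*}
F(2/z)-F(1/z)&\le e^{-\kappa/3}F_2(2/z)
\le12\sqrt{1+\kappa}\,e^{-\kappa/3}F_2\Big(\frac1{z\sqrt{1+\kappa}}\Big)\\
&\le12\sqrt{e(1+\kappa)}\,e^{-\kappa/3}F(1/z).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{LS}
Let $p$ be a bounded integrable real function, $r>0$ and $K\ge1$. Then, with an
absolute constant,
\[
\sup_z|g^r(z)-\EE p(z-Vr)|\le C\Big(\frac{\|p\|_\infty}K
+\int_{|\theta|\le K/r}|\widehat Y(\theta)-\widehat p(\theta)|\,d\theta\Big).
\]
\end{lemma}

\begin{proof}
Selberg's construction \cite{Vaaler} gives continuous integrable functions
$S_-\le1_{(z-r,z]}\le S_+$, each at $L^1$ distance $2\pi r/K$ from the
indicator, whose Fourier transforms vanish outside $[-K/r,K/r]$. These
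transforms are bounded by $(1+2\pi)r$. Apply Parseval's identity to
$\EE S_\pm(Y)-\int S_\pm p$.
\end{proof}

The next lemma converts a bound for $g$ on a half-line into a Fourier bound.

\begin{lemma}\label{LM}
Let $j$ be as in \eqref{mix}, let $f(z)=\EE j(z-Y)$, and let $d>0$. Then
\[
c\,\EE F_{2t,\lambda}(1/R_j)\le\sup_zf(z)
\le\max\Big(\sup_{z\le\EE Y+d}f(z),\ \frac1d\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{mix} and symmetry,
$\sup f\ge\EE f(Y')\ge\frac12\EE(R_j^{-1};|Y-Y'|<R_j)$. The first inequality now
follows from Lemma \ref{LF}(b).

For the second, replace $j$ by $\min(j,n)$ and let $n\to\infty$ at the end.
Thus we may assume that $M=\sup f<\infty$. The Mecke formula gives
\[
\EE\big(Yj(z-Y)\big)=btf(z)+t\int ye^{-\lambda y}f(z-y)\Pi(dy)\le M\,\EE Y .
\]
As $yj(y)\le1$, it follows that $zf(z)\le1+M\,\EE Y$. If the supremum of $f$
over $z\le\EE Y+d$ is less than $M$, then $(\EE Y+d)M\le1+M\,\EE Y$, that is,
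$M\le1/d$.
\end{proof}

Along a sequence of pairs $(t,x)$, we call a function $f$ \emph{asymptotically
normal} if
\[
\sup_z|sf(z)-\phi((z-x)/s)|\to0 .
\]
If $\rho s\to\infty$, then by \eqref{ZW} this property is preserved by
convolution with the law of $Z$ or of $W$, uniformly in $\Delta$.

For $b>0$ put
$c_\Delta(z)=e^{t\psi(\rho)-\rho z}h^C_z(t,\Delta)/(bd_\Delta)$, taken to be
$0$ for $z\le0$. Then \eqref{C} says that $sc_\Delta(x)\to\phi(0)$. We use two
known facts. First, $\PP(X_{T_y}=y)\to1$ as $y\downarrow0$
\cite[Theorem III.5]{Bertoin}. Second, as measures,
\begin{equation}\label{creep}
h^C_z(t,\Delta)\,dz=b\int_t^{t+\Delta}\PP(X_v\in dz)\,dv ,
\end{equation}
see \cite{GM} and \cite[Lemma 1]{DR}. So $c_\Delta$ is a density of $Y+W$.

\begin{lemma}\label{LC}
Let $b>0$.
\begin{itemize}
\item[(a)] If $Y$ has a bounded continuous density $f$, then
$c_\Delta(z)=\EE f(z-W)$ for all $z$.
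\item[(b)] Suppose that $\rho s\to\infty$, that $0<r\le C\min(1,1/\rho)$, and
that $g^{\eta r}$ is asymptotically normal for each fixed $\eta\in(0,1)$. Then
$c_\Delta$ is asymptotically normal, uniformly for $\Delta\ge\delta r$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\epsilon<b\Delta$ put
$\pi_\epsilon=\inf_{0<y\le\epsilon}\PP(X_{T_y}=y)$ and
$\Delta_\pm=\Delta\pm\epsilon/b$. Since $T_y\le y/b$, the strong Markov
property gives
\[
h^C_{z+y}(t,\Delta_+)\ge\pi_\epsilon h^C_z(t,\Delta),\qquad
h^C_z(t,\Delta)\ge\pi_\epsilon h^C_{z-y}(t,\Delta_-),\qquad0<y\le\epsilon .
\]
Average over $y$, and let $W_\pm$ correspond to $\Delta_\pm$. We get
\[
\pi_\epsilon e^{-\rho\epsilon}\frac{d_{\Delta_-}}{d_\Delta}
\EE g^\epsilon(z-W_-)\le c_\Delta(z)\le
\frac{e^{\rho\epsilon}}{\pi_\epsilon}\frac{d_{\Delta_+}}{d_\Delta}
\EE g^\epsilon(z+\epsilon-W_+).
\]
By concavity, $|d_{\Delta_\pm}/d_\Delta-1|\le\epsilon/(b\Delta)$. For (a) let
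$\epsilon\to0$. For (b) take $\epsilon=\eta r$, pass to the limit along the
sequence, and then let $\eta\to0$.
\end{proof}

Finally, with $\lambda=\rho$ and $L=a(\rho)/s$, Taylor's formula gives
\begin{equation}\label{taylor}
\EE e^{iu(Y-x)/s}=e^{-u^2/2+\omega(u)},\qquad|\omega(u)|\le L|u|^3/6 .
\end{equation}
The bound is at most $u^2/6$ when $|u|\le1/L$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Sufficiency}

\begin{lemma}\label{LEdge}
Let $\tau\equiv1$ or $\tau=1/H$, and suppose that $\gamma^2/\tau$ is bounded at
infinity. For $\rho\ge\rho_0>0$ put $N=t/\tau(\rho)$,
$\ell=\sqrt{\tau(\rho)}\sigma(\rho)=s/\sqrt N$, and
\[
p(x+su)=s^{-1}\phi(u)\big(1+L(u^3-3u)/6\big).
\]
Then $\rho\ell\ge c$ and $L\le C/\sqrt N$. For large $N$ the following hold.
\begin{itemize}
\item[(a)] If a random variable $R'>0$, independent of $V$, satisfies
$\EE F_{t_0\tau(\rho),\rho}(1/R')\le C/\ell$, then
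$\sup_z|\EE g^{R'}(z)-\EE p(z-VR')|\le C/(Ns)$.
\item[(b)] If $F_{t_0\tau(\rho),\rho}(\infty)\le C/\ell$, then $Y$ has a
bounded continuous density $f$, and $\sup|f-p|\le C/(Ns)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $L=\gamma(\rho)/\sqrt t$ is immediate. The bound $\rho\ell\ge c$
follows from $(1/\sigma)'=\gamma/2$ when $\tau\equiv1$, and from Lemma
\ref{LE}(a) when $\tau=1/H$.

In both cases $\tau$ is non-increasing and $\tau(\rho/2)\le4\tau(\rho)$. Take
$\epsilon=c_1/\ell\le\rho/2$, with $c_1$ a small constant. Then
\[
\frac1{\sigma(\rho)}-\frac1{\sigma(\rho-\epsilon)}
\le C\epsilon\sqrt{\tau(\rho)}\le\frac1{2\sigma(\rho)} .
\]
It follows that
\[
\int y^4e^{-\rho y}\Pi(dy)\le2\epsilon^{-2}\sigma^2(\rho-\epsilon)
\le C\ell^2\sigma^2(\rho).
\]
Hence $\omega(u)=-iLu^3/6+O(u^4/N)$ in \eqref{taylor}. For $|u|\le1/L$ we
obtain
\[
\big|e^{-u^2/2+\omega(u)}-e^{-u^2/2}(1-iLu^3/6)\big|
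\le CN^{-1}(u^4+u^6)e^{-u^2/3}.
\]
Therefore
\[
\int_{|\theta|\le1/a(\rho)}|\widehat Y-\widehat p|\,d\theta
+\int_{|\theta|>1/a(\rho)}|\widehat p|\,d\theta\le\frac C{Ns}.
\]

Next, $a=\gamma\sigma\to0$ at infinity. So Lemma \ref{LE}(b),(c) give
$\Lambda_\rho(\theta)\ge c/\tau(\rho)$ for $|\theta|\ge1/a(\rho)$. By Lemma
\ref{LF}(a),
\[
\EE\int_{1/a(\rho)<|\theta|\le N/R'}|\widehat Y|\,d\theta
\le6Ne^{-c(N-t_0)}\,\EE F_{t_0\tau(\rho),\rho}(1/R')\le\frac C{Ns}.
\]
Lemma \ref{LS} with $K=N$ now gives (a). For (b), bound the whole tail of the
integral in the same way and use Fourier inversion.
\end{proof}

In this setting $|sp(x-y)-\phi(0)|\le C(y^2/s^2+L|y|/s)$, and
$\rho s\ge c\sqrt N$. So \eqref{ZW} gives
\begin{equation}\label{centre}
s\,\EE p(x-\xi)=\phi(0)+O(1/N)\qquad\text{for }\xi=Z,\ W,\ Z+W,
\end{equation}
uniformly in $\Delta$.

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)} and the last assertions of
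Theorem \ref{T1}]
For $\rho_0\le\lambda\le\lambda_1$ we have
$\Lambda_\lambda\ge\Lambda_{\lambda_1}$ and $w_\lambda\le Cw_{\lambda_1}$. So
the expression in \eqref{H1} is bounded on $[\rho_0,\infty)$. Since $Z\le R$,
we have $\PP(R\le1/\theta)\le e\,w_\rho(\theta)$, and thus
\[
\EE F_{t_0,\rho}(1/R)\le C/\sigma(\rho).
\]
Lemma \ref{LEdge}(a) with $\tau\equiv1$ and $R'=R$, together with
\eqref{tilt}, \eqref{mix} and \eqref{centre}, proves (c).

As $w_\rho\ge1/2$ on $[0,\rho]$, we also have
$F_{t_0,\rho}(\rho)\le C/\sigma(\rho)$. By Lemma \ref{LF}(a) we may therefore
take $R'=\eta/\rho$ for any fixed $\eta\in(0,1)$. So $g^{\eta/\rho}$ is
asymptotically normal, and Lemma \ref{LC}(b) gives \eqref{C} for
$\Delta\ge\delta/\rho$. The final assertion follows from Lemmas
\ref{LEdge}(b) and \ref{LC}(a) and \eqref{centre}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T2}]
Take $\tau=1/H$, as Lemma \ref{LE}(a) permits. For
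$\theta\ge1/a(\rho)\ge c\rho$, Lemma \ref{LE} and \eqref{JP} give
\begin{equation}\label{power}
\Lambda_\rho(\theta)\ge cK_\Pi(1/\theta)\ge cH(\theta)
\ge cH(\rho)(\theta/\rho)^\alpha .
\end{equation}
Hence $F_{\tau(\rho),\rho}(\infty)\le C/\ell+C\rho\le C/\ell$, because
$\rho\ell\le\sqrt2$. Now apply Lemmas \ref{LEdge}(b) and \ref{LC}(a) and
\eqref{centre}.
\end{proof}

\subsection{Necessity}

In this subsection the tilt $\lambda$ differs from $\rho$. By \eqref{tilt},
the estimate \eqref{D} at the level $z=t\psi'(\rho)$ reads
\begin{equation}\label{offcentre}
g(z)\sim\frac{\zeta(\rho)\,e^{-tI(\rho)}}{\sqrt{2\pi t}\,\sigma(\rho)},\qquad
\zeta(\rho)=\frac{\lambda\psi_*(\rho)}{\rho\,\psi_*(\lambda)},\qquad
I(\rho)=\int_\lambda^\rho(v-\lambda)\sigma^2(v)\,dv .
\end{equation}
We first show that this cannot hold at times that are a small multiple of
$\gamma^2$, near a point where $\gamma$ is almost maximal.

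\begin{lemma}\label{LN}
Let $\lambda_n>0$, $\gamma_n=\gamma(\lambda_n)$ and
\[
J_n(B)=\{\rho\in(0,\lambda_n]:\psi'(\rho)-\psi'(\lambda_n)
\le B\sigma(\lambda_n)/\gamma_n\}.
\]
Suppose that for each $B>0$ and all large $n$ the interval $J_n(B)$ is compact
and $\gamma\le2\gamma_n$ on it. Then there are $u,B>0$ for which \eqref{D} does
not hold uniformly over $\rho\in J_n(B)$, $t=u\gamma_n^2$, as $n\to\infty$.
\end{lemma}

\begin{proof}
Suppose that it holds for all $u$ and $B$. Replace $X$ by
$X_{\gamma_n^2t}/a(\lambda_n)$, which leaves the ratio of the two sides of
\eqref{D} unchanged. Then $\lambda_n$ becomes a number $\lambda$, depending on
$n$, with $\sigma^2(\lambda)=\psi'''(\lambda)=1$. Parametrize
$\rho\le\lambda$ by $q=\psi'(\rho)-\psi'(\lambda)$. For large $n$, this covers
any given bounded range of $q\ge0$, and $\gamma(\rho)\le2$ there. Moreover
\eqref{offcentre} holds uniformly on that range for each fixed $t$.

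Put $\epsilon=\lambda/\psi_*(\lambda)$. We have
\begin{equation}\label{three}
\sigma(\rho)\le1+q,\qquad0\le I(\rho)\le q\log(1+q),\qquad
\zeta(\rho)\ge\max(1,\epsilon q).
\end{equation}
The first bound holds because $d\sigma/dq=\gamma/2$. For the second, Jensen's
inequality gives $\sigma^2(v)\ge e^{\lambda-v}$, so
$\lambda-\rho\le\log(1+q)$, and clearly $I(\rho)\le(\lambda-\rho)q$. The third
holds because $\psi_*(\rho)/\rho$ is non-increasing and is at least
$\psi_*'(\rho)\ge q$.

Fix a small $u>0$, and put $B=u^{-4/5}$ and $y=uB=u^{1/5}$. Let $Y_t$ be the
variable $Y$ at time $t$, which has variance $t$, and set
\[
P_t=\PP(tB\le Y_t-\EE Y_t+Z\le2tB).
\]
By \eqref{offcentre}, as $n\to\infty$,
\[
P_t\sim\sqrt{\frac t{2\pi}}\int_B^{2B}
\frac{\zeta(\rho)}{\sigma(\rho)}e^{-tI(\rho)}\,dq .
\]
For small $u$ we have $uI\le1$ in this integral. So \eqref{three} gives, for
large $n$ and with an absolute constant $c$,
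\begin{equation}\label{formula}
P_u\ge c\big(u^{1/2}+\epsilon u^{-3/10}\big),\qquad P_{4u}\le(2+o(1))P_u .
\end{equation}
On the other hand $k$ is non-increasing, so Chebyshev's inequality gives
\begin{equation}\label{truth}
P_u\le4u^{3/5}+yk(y/2),\qquad P_{4u}\ge(1-4u^{3/5})\,4yk(9y).
\end{equation}

If $\lambda\to\infty$ along a subsequence, then
$yk(y/2)\le4\PP(Z>y/4)\to0$ along it, by \eqref{ZW}. The two bounds for $P_u$
are then incompatible for small $u$.

Otherwise $\lambda\le A$ for some constant $A$. From $\sigma^2(\lambda)=1$ we
get $\Pi(y/2,9y]\le4e^{9\lambda y}/y^2$, and hence
\[
yk(y/2)\le e^{9Ay}\big(yk(9y)+4\epsilon/y\big).
\]
For small $u$ and large $n$, the two bounds for $P_{4u}$ give
$e^{9Ay}yk(9y)\le\frac23P_u$. Substituting in \eqref{truth},
\[
P_u\le12u^{3/5}+24\epsilon u^{-1/5}.
\]
This contradicts \eqref{formula} for small $u$, whatever the value of
$\epsilon$.
\end{proof}

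\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem \ref{T1}]
\textbf{Step 1: bounded skewness.} If $\gamma$ is unbounded at infinity,
choose $\lambda_n\to\infty$ with
$\gamma_n=\max_{[1,\lambda_n]}\gamma\to\infty$. Then
$\psi'(\lambda_n)+B\sigma(\lambda_n)/\gamma_n\to b$, so
$J_n(B)\subset[1,\lambda_n]$ for large $n$. Also $u\gamma_n^2\to\infty$. Lemma
\ref{LN} now contradicts (a).

Hence $\beta=1/\sigma$ satisfies $0\le\beta'\le\Gamma$ on $[1,\infty)$, for
some $\Gamma$. It follows that $\lambda\sigma(\lambda)\ge c$ there. So
$H(\infty)=\infty$, $\Pi$ is infinite, and $X_t>bt$ almost surely.

\textbf{Step 2: a bound for $g$.} Fix $t\ge2\Gamma^2$ so large that the ratio
of the two sides of \eqref{D} is at most $2$ for all $\rho\ge1$, and that
$t\lambda\sigma(\lambda)\ge2$ for $\lambda\ge1$. Let $\lambda\ge2$. A level
$z$ with $bt<z\le t\psi'(\lambda)+\sigma(\lambda)$ corresponds to some
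$\rho\ge\lambda/2$, since
\[
t\psi'(\lambda/2)-t\psi'(\lambda)\ge t\lambda\sigma^2(\lambda)/2
\ge\sigma(\lambda).
\]
Thus $\zeta(\rho)\le2$. At any point $v>\lambda$ with
$\beta(v)\ge2\beta(\lambda)$ we have $v-\lambda\ge\beta(v)/(2\Gamma)$, so
\[
I'(v)=\frac{v-\lambda}{\beta^2(v)}\ge\frac{\beta'(v)}{2\Gamma^2\beta(v)} .
\]
Consequently $\beta(\rho)\le2\beta(\lambda)e^{2\Gamma^2I(\rho)}$ for all
$\rho$. By \eqref{offcentre}, $g(z)\le C/\sigma(\lambda)$ for all
$z\le\EE Y+\sigma(\lambda)$. Lemma \ref{LM} with $d=\sigma(\lambda)$ yields
\[
\EE F_{2t,\lambda}(1/R)\le C/\sigma(\lambda),\qquad\lambda\ge2 .
\]

\textbf{Step 3: the integral condition.} By Lemmas \ref{LE}(c) and
\ref{LF}(c), we can choose $t_0\ge2t$ so that $F=F_{t_0,\lambda}$ satisfies
$F(2/z)\le\frac32F(1/z)$ for all $z\le2a(\lambda)$ and $\lambda\ge2$. Put
$R'=\min(R,a(\lambda))$. Then
$w_\lambda(\theta)=\EE e^{-\theta VR}\le\EE\min(1,1/(\theta R'))$, so
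\begin{align*}
\int_0^\infty e^{-t_0\Lambda_\lambda}w_\lambda\,d\theta
&\le\EE\sum_{j\ge0}2^{1-j}F(2^j/R')\le C\,\EE F(1/R')\\
&\le C\big(\EE F(1/R)+F(1/a(\lambda))\big)\le C/\sigma(\lambda).
\end{align*}
This is \eqref{H1}. Since (c) plainly implies (a), Theorem \ref{T1} is proved.
\end{proof}

\begin{proof}[Proof that \eqref{D} in {\rm(II)} implies $SC_0$, and that
\eqref{D} in {\rm(III)} implies $SC_\infty$]
Suppose that the Feller condition in question fails. By Lemma \ref{LE}(a)
there are $v_n\to\infty$, respectively $v_n\to0$, with
$\gamma^2(v_n)H(v_n)\to\infty$. Put
\[
e_n(\lambda)=\sqrt{H(\lambda)}-\tfrac12\sqrt{H(v_n)} .
\]
As $e_n<0$ near $0$, the function $\gamma e_n$ attains its maximum $M_n$ over
$(0,v_n]$ at some point $\lambda_n$, and $M_n\to\infty$. For
$\rho\in J_n(B)$, by \eqref{JP},
\[
H(\lambda_n)-H(\rho)\le\lambda_n\big(\psi'(\rho)-\psi'(\lambda_n)\big)
\le B\sqrt{2H(\lambda_n)}/\gamma_n .
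\]
Hence $e_n(\lambda_n)-e_n(\rho)\le\sqrt2B/\gamma_n$. For large $n$ this is at
most $M_n/(2\gamma_n)=e_n(\lambda_n)/2$. So on $J_n(B)$ we have
\[
H(\rho)\ge H(v_n)/4,\qquad\gamma(\rho)\le2\gamma_n,\qquad
\gamma_n^2H(\rho)\ge M_n^2/4 .
\]
Thus Lemma \ref{LN} applies, and the pairs it provides satisfy
$tH(\rho)\to\infty$.

If $v_n\to0$, these pairs lie in (III). If $v_n\to\infty$, then $\gamma$ is
bounded at infinity by Theorem \ref{T1}, because (II) contains (I). So
$H(v_n)\to\infty$, hence $\rho\to\infty$, and the pairs lie in (II). In both
cases we have a contradiction. This also completes the proof of Theorem
\ref{T2}.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

Until the last paragraph of this section, $\Pi$ is non-lattice,
$\rho\le\rho_0$, and we are in (G$'$), or in (III) with $SC_\infty$. Both
frameworks are unchanged if $t$ is halved with $\rho$ fixed. We write
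$a=a(\rho)$, and note that $\rho/\psi_*(\rho)\le C$.

\medskip\noindent\textbf{Step 1: a local limit theorem.} We claim that
$\rho s\to\infty$, that $L\to0$, and that for each fixed $\Theta$ there are
$\alpha>0$ and $M=M(t,x)\to\infty$ with
\begin{equation}\label{M}
t\Lambda_\rho(\theta)\ge M(a\theta)^\alpha,\qquad1/a\le\theta\le\Theta .
\end{equation}
Since $\Pi$ is non-lattice,
$\Lambda_\rho(\theta)\ge\Lambda_{\rho_0}(\theta)\ge c\theta^2$ on
$[0,\Theta]$.

In (G$'$), split $\psi'''(\rho)$ at $y_0=6\rho^{-1}\log(2+1/\rho)$. For
$y>y_0$ we have $y^3e^{-\rho y}\le C\rho^{-3}e^{-\rho y_0/2}\le C$. Also
$y_0\ge c$ and $\sigma(\rho)\ge c$. Hence $a\le Cy_0$, and the claim follows
with $\alpha=2$ and $M=ct/a^2$.

In (III), Lemma \ref{LE}(a) gives $\rho^2s^2\ge ctH(\rho)$ and
$a\le C/\rho$, so $L\le C/(\rho s)\to0$. For $1/a\le\theta\le\Theta$ we have
$\Lambda_\rho(\theta)\ge cH(\theta)$. For small $\theta$ this follows as in
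\eqref{power}, and otherwise from the non-lattice bound. Finally
\[
H(\theta)\ge(a\theta)^\alpha H(1/a)\ge c(a\theta)^\alpha H(\rho),
\]
and the claim is proved.

By Lemmas \ref{LF}(a) and \ref{LE}(b), the integral of $e^{-t\Lambda_\rho/2}$
over any interval of length $1/a$ is at most $C/s$. So \eqref{M} gives
\[
s\int_{1/a\le|\theta|\le\Theta}|\widehat Y|\,d\theta
\le C\sum_{j\ge1}e^{-Mj^\alpha/2}\to0 .
\]
From now on let $p(z)=s^{-1}\phi((z-x)/s)$. Using \eqref{taylor} for
$|\theta|\le1/a$, we obtain
\begin{equation}\label{compact}
s\int_{|\theta|\le\Theta}|\widehat Y-\widehat p|\,d\theta\to0
\qquad\text{for every }\Theta .
\end{equation}
Apply Lemma \ref{LS} with $K$ fixed, and then let $K\to\infty$. For each
$\eta>0$ we get
\begin{equation}\label{LL}
\sup_{r\ge\eta}\ \sup_z\ s\,|g^r(z)-\EE p(z-Vr)|\to0 .
\end{equation}
In particular $g^r$ is asymptotically normal for each fixed $r$; here
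$s\ge\rho s/\rho_0\to\infty$.

Let $j$ be a density as in \eqref{mix}, possibly depending on $(t,x)$, with
mean $O(1/\rho)$. Then \eqref{LL} gives
\begin{equation}\label{split}
s\,\EE j(x-Y)=\phi(0)+o(1)+O\big(\PP(R_j<\eta)\big)
+s\int_{(0,\eta)}\PP(x-r<Y\le x)\,(-dj)(r).
\end{equation}

\medskip\noindent\textbf{Step 2: proof of Theorem \ref{T3}(i) and (iii).} If
$b>0$, Lemma \ref{LC}(b) with $r=1$ shows that $c_\Delta$ is asymptotically
normal, uniformly for $\Delta\ge\delta$. This gives \eqref{C}. It also gives
\eqref{J}, because $\EE g(x-W)=\EE k(x-Y-W)=\EE c_\Delta(x-Z)$.

If $b=0$, there is no creeping \cite[Theorem III.4]{Bertoin}, and
$h^J_x(t,\Delta)=\PP(X_t\le x<X_{t+\Delta})$. Therefore
$\EE g(x-W)=\EE j(x-Y)$, where
\[
j(y)=\frac{\rho\,e^{-\rho y}\,\PP(X_\Delta>y)}{1-e^{-\Delta\psi(\rho)}}
\]
is the density of $Z+W$. It is non-increasing, and it is bounded by a constant
$C_\delta$ for $\Delta\ge\delta$. So the last two terms of \eqref{split} are at
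most $C\eta$ and $C_\delta\,s\,\PP(x-\eta<Y\le x)$. Both are $O(\eta)$ in the
limit, and (i) follows on letting $\eta\to0$.

Under \eqref{AC}, $\Lambda_0(\theta)\to\infty$ by the Riemann--Lebesgue lemma.
Also $\Lambda_\rho\ge\Lambda_{\rho_0}\ge\Lambda_0-2\psi_*(\rho_0)$. Hence
$\int_{|\theta|>1}|\widehat Y|\,d\theta\le Ce^{-ct}$. Moreover $1/\rho$, and so
$s$, is bounded by a power of $t$; in (III) this follows from
$H(\rho)\le C\rho^\alpha$. With \eqref{compact}, Fourier inversion shows that
$Y$ has a continuous, asymptotically normal density. Lemma \ref{LC}(a) gives
(iii).

\medskip\noindent\textbf{Step 3: the density.} Assume either \eqref{H2}, or
the boundedness hypothesis of Theorem \ref{T4} in the framework considered
there. We prove \eqref{D}. Under \eqref{H2}, $h^J_z(v)$ is bounded over all $z$
and all large $v$. This follows from Proposition \ref{P}(i), whose proof uses
only Section 2, and the identity $h^J_z(v+v')=\EE h^J_{z-X_{v'}}(v)$.

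Both sides of \eqref{D} depend only on $X_t-bt$ and $x-bt$, so we may take
$b=0$. Use \eqref{split} with $j=k$, and recall \eqref{dk}. We have
$\PP(R<\eta)\le C\int_0^\eta\oPi(r)dr$. In the limit, the part
$\rho\oPi(r)dr$ of \eqref{dk} contributes at most
$C\eta\int_0^\eta\oPi(r)dr$. If $\Pi$ is finite, the remaining part contributes
$O(\eta)$. So let $\Pi$ be infinite. It suffices to prove
\begin{equation}\label{goal}
\lim_{\eta\to0}\ \limsup\ \frac{\rho s\,e^{tH(\rho)}}{\psi(\rho)}
\int_{(0,\eta)}\PP(x-r<X_t\le x)\,\Pi(dr)=0 .
\end{equation}
Passing to a subsequence, we are in one of two cases. In each we choose an
integer $n\ge2$, a time $w\le t/n$, and speeds $0<v_1<v_2<\mu$.
\begin{itemize}
\item[(A)] $\rho\to0$. Take $n=2$, $w=tH(\rho)/(2\psi(\rho))\to\infty$, and any
$v_1,v_2$.
\item[(B)] $x/t\in[v',v'']\subset(0,\mu)$. Take $v_2\in(v'',\mu)$, $n$ with
$v''n/(n-1)\le v_2$, and $w=t/n$. The small number $v_1$ is chosen in Step 3.2.
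\end{itemize}
In both cases
\begin{equation}\label{bdd}
h^J_z(t-w)\le C\qquad\text{for }x-x/n\le z\le x .
\end{equation}
Under \eqref{H2} this is clear. Otherwise, in (B) the pairs $(t-w,z)$ lie in
(G). In (A) they lie in (III), since $z/(t-w)\ge x/(2t)$ and
\[
\sup_{\lambda\ge0}\big((t-w)\psi(\lambda)-\lambda z\big)
\ge(t-w)\psi(\rho)-\rho x=tH(\rho)/2\to\infty .
\]

Fix $t_1\ge1$ so large that $h^J_\cdot(t_1)$ is bounded on
$J=[v_1t_1,v_2t_1]$. Consider the $\lfloor w/t_1\rfloor$ increments of $X$ over
the consecutive intervals of length $t_1$ in $[0,w]$. Call an increment good if
it lies in $J$. This has positive probability, because $X_{t_1}$ has support
$[0,\infty)$ \cite[Theorem 24.10]{Sato}. Let $A$ be the event that at least two
of these increments are good.

On $\{X_t\le x\}$, one of the first $n$ blocks of length $w$ carries an
increment of at most $x/n$. By exchangeability,
\begin{multline*}
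\PP(x-r<X_t\le x)\le n\,\PP(x-r<X_t\le x,\ A)\\
+n\,\PP(x-r<X_t\le x,\ X_w\le x/n,\ A^c).
\end{multline*}

\medskip\noindent\textbf{Step 3.1: the event $A$.} Let $\chi$ be the law of
$X_{t_1}$ restricted to $J$, and put $q(r)=\sum_l\chi([lr,(l+1)r))^2$. By
Cauchy--Schwarz, $\chi*\chi((z-r,z])\le3q(r)$ for all $z$. Moreover
\[
\int q(r)\,\Pi(dr)\le\iint\oPi(|y-y'|)\chi(dy)\chi(dy')
\le2\int h^J_y(t_1)\chi(dy)<\infty .
\]
Let $\widetilde\PP=e^{t\psi(\rho)-\rho X_t}\cdot\PP$ on the paths up to time
$t$. Then $\PP\le e^{-tH(\rho)}\widetilde\PP$ on $\{X_t\le x\}$. Under
$\widetilde\PP$, the law of an increment restricted to $J$ lies between $c\chi$
and $C\chi$. In particular an increment is good with probability at least some
$p_0>0$.

Decompose $A$ according to the first two good indices $i<l$. Let $S$ be $X_t$
minus these two increments. Integrating out these two increments gives, for
$r\le1$, a factor at most $Cq(r)1_{\{|x-S|\le C\}}$. Now $S$ contains the
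independent summand $X_t-X_w$, and $t-w\ge t/2$. By \eqref{LL} at time $t/2$,
this summand falls in any interval of fixed length with
$\widetilde\PP$-probability $O(1/s)$. Therefore
\[
\PP(x-r<X_t\le x,\ A)\le Ce^{-tH(\rho)}\frac{q(r)}s
\sum_{l\ge2}(l-1)(1-p_0)^{l-2}.
\]
The contribution to \eqref{goal} is $O(\int_{(0,\eta)}q\,d\Pi)$, which tends to
$0$ with $\eta$.

\medskip\noindent\textbf{Step 3.2: the event $A^c$.} By the Markov property at
time $w$ and \eqref{bdd},
\[
\int\PP(x-r<X_t\le x,\ X_w\le x/n,\ A^c)\,\Pi(dr)\le C\,\PP(X_w\le x/n,\ A^c).
\]

In case (A), $\PP(A^c)\le Ce^{-cw}$. Eventually
$\rho s\le\rho^2s^2\le2tH(\rho)=4w\psi(\rho)$, so the prefactor in
\eqref{goal} is at most $4we^{2w\psi(\rho)}$. The product tends to $0$, because
$\psi(\rho)\to0$ and $w\to\infty$.

In case (B), on $\{X_w\le x/n\}$ at most $v''w/(v_2t_1)$ increments exceed
$v_2t_1$. Put $\beta=(1-v''/v_2)/2$. On $A^c$, for large $t$, at least
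$\beta w/t_1$ increments are then smaller than $v_1t_1$. Let
$\psi'(\rho_1)=v_1$. By Chernoff's bound each increment is that small with
probability at most $e^{-t_1H(\rho_1)}$. Hence
\[
\PP(X_w\le x/n,\ A^c)\le2^we^{-\beta wH(\rho_1)} .
\]
As $\Pi$ is infinite, $H(\rho_1)\to\infty$ when $v_1\to0$. So we can choose
$v_1$, before $t_1$, to make this at most $e^{-t(H(\rho_0)+1)}$. The prefactor
in \eqref{goal} is $O(\sqrt t\,e^{tH(\rho_0)})$, and the product again tends to
$0$. This proves \eqref{goal}, and so \eqref{D}.

\medskip\noindent\textbf{Step 4: short intervals.} We return to general $b$ and
deduce \eqref{J} for $\Delta\le1$. For $t\le v\le t+1$,
\[
0\le\psi'(\rho)-x/v\le\psi'(\rho)/t\le C\sigma^2(\rho)/(\rho s^2),
\]
since $\rho\psi'(\rho)\le\psi(\rho_0)$. By Jensen's inequality,
$\sigma^2(\rho+y)\ge\sigma^2(\rho)e^{-ay}$. Take $y=2C/(\rho s^2)$, so that
$y/\rho\to0$ and $ay=2CL/(\rho s)\to0$. It follows that the equation
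$\psi'(\rho_v)=x/v$ has a solution in $[\rho,\rho+y]$.

Thus $\rho_v\sim\rho$ and $\sigma(\rho_v)\sim\sigma(\rho)$, and the pairs
$(v,x)$ lie in the same framework as $(t,x)$. Also
$\frac d{dv}\big(vH(\rho_v)\big)=\psi(\rho_v)=\psi(\rho)+o(1)$. So \eqref{D}
gives
\[
h^J_x(v)\sim e^{-(v-t)\psi(\rho)}\,G\,\psi_*(\rho)/\rho
\]
uniformly in $v$, and we integrate over $v$. Together with Step 2, this proves
Theorem \ref{T3}(ii) and the sufficiency part of Theorem \ref{T4}.

\medskip\noindent\textbf{Step 5: necessity in Theorem \ref{T4}.} The necessity
of $SC_\infty$ was shown in Section 3.2. The right side of \eqref{D} equals
$\psi_*(\rho)e^{-tH(\rho)}/(\sqrt{2\pi}\rho s)$. It tends to $0$ in (G), and
in (III) under $SC_\infty$, so boundedness is necessary. Finally, if $\Pi$ is
carried by $d\mathbb Z$, then $h^J_x(t)$ is constant for
$x-bt\in[ld,(l+1)d)$, $l\in\mathbb N$. But
$\partial_x(tH(\rho))=-\rho$, so in (G) the right side of \eqref{D} changes by
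a factor $e^{\rho d/2}(1+o(1))$ over the first half of such an interval. Hence
\eqref{D} fails. \qed

\section{Proof of Proposition \ref{P} and of the corollaries}

\begin{proof}[Proof of Proposition \ref{P}]
(i) By Fubini's theorem, \eqref{H2} is equivalent to
\[
\int_{(0,1]}rF_{t_0,0}(1/r)\,\Pi(dr)<\infty .
\]
Lemma \ref{LS}, with $\lambda=0$, $p=0$ and $K=1$, gives
\[
h^J_z(t_0)=\int\PP(z-r<X_{t_0}\le z)\Pi(dr)
\le\oPi(1)+C\int_{(0,1]}rF_{t_0,0}(1/r)\Pi(dr).
\]
So \eqref{H2} implies boundedness.

For the converse we prove more: \eqref{H2} holds as soon as $h^J_z(t)$ is
bounded for $z\le bt+1$. Choose $\lambda$ with $t\psi'(\lambda)\le bt+1/2$.
By \eqref{tilt} and Lemma \ref{LM} with $d=1/2$, we have
$\EE F_{2t,\lambda}(1/R)<\infty$. Since $F_{2t,\lambda}\ge F_{2t,0}$,
\eqref{dk} gives \eqref{H2}.

Under \eqref{H}, the Fourier transform of $g$ is integrable for large $t$
\cite[Lemma 5]{DR}, so $g$ is essentially bounded. Each $g^r$ is
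right-continuous, so by \eqref{mix} and Fatou's lemma $g$ is bounded
everywhere. Hence \eqref{H2} holds.

(ii) Let $y_0$ be an atom. Write $X_t=X'_t+Ny_0$, where the Poisson variable
$N$ counts the jumps of size $y_0$. For any $j\ge0$ vanishing on
$(-\infty,0)$, and any integer $n\ge0$,
\[
\EE j(z+ny_0-X_t)\ge\PP(N=n)\,\EE j(z-X'_t).
\]
So a bound $C$ for $\EE j(z-X_t)$ on $[bt+ny_0,bt+ny_0+1]$ gives the bound
$C/\PP(N=n)$ for $\EE j(z-X'_t)$ on $(-\infty,bt+1]$. Averaging over $N$, the
same bound holds there for $\EE j(z-X_t)$.

Fix $b<v'<v''<\mu$ and a large $t$. Then $(v't,v''t)$ contains an interval
$[bt+ny_0-1,bt+ny_0+1]$. If \eqref{D} holds in (G), take $j=\oPi$ and use what
was proved in (i).

If \eqref{C} holds in (G) uniformly for $\Delta\le1$, then
$h^C_z(t,\Delta)\le C\Delta$ on $(v't,v''t)$. Letting $\Delta\to0$ in
\eqref{creep}, we see that $X_t$ has a bounded density there. Take
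$j=r^{-1}1_{[0,r)}$ with $r\le1$, and apply Lemma \ref{LM} with $\lambda$ and
$d$ as in (i). This bounds $F_{2t,0}(1/r)$ uniformly in $r$, which is
\eqref{AC}.

(iii) Put $m_j=m(2^{j+1})=o(\log j)$ and
$\Pi_0=\sum_{j\ge1}m_j\delta_{2^{-j}}$. For this measure,
\[
\Lambda_0(2\pi2^l+u)\le C+C\sum_{j>l}m_j4^{l-j}=o(\log l),\qquad|u|\le1 .
\]
So \eqref{AC} fails for $\Pi_0$, and also for $\Pi_0$ plus any finite measure.
We add inductively the finite measures
\[
\Pi_i=2^{-i}\sum_{j\ge j_i}2^{2j_i-j}\delta_{2^{-j}},\qquad i\ge1,
\]
whose first moments are $\frac432^{-i}$. Let $\Lambda^{(i)}$ be the function
$\Lambda_0$ of $\Pi_0+\dots+\Pi_{i-1}$. Choose an increasing sequence
$\Theta_i>1$ and integers $j_i$ such that
\[
\int_1^{\Theta_i}e^{-i\Lambda^{(i)}(\theta)}d\theta\ge e^{3i},\qquad
2^{j_i}\ge\Theta_i^2 .
\]
Let $\Pi=\sum_{i\ge0}\Pi_i=\sum_jn_j\delta_{2^{-j}}$. For
$1\le\theta\le\Theta_i$ we have $\Lambda_0(\theta)\le\Lambda^{(i)}(\theta)+1$
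and $\int_{(0,1/\theta]}y\,\Pi(dy)\ge2^{-i}$. So the integral in \eqref{H2} is
at least $e^{2i}2^{-i}$ for every $i\ge t_0$. Thus \eqref{H2} fails, and by
(ii) so does \eqref{D} in (G).

Finally, $n_j\ge m_j$ and $n_{j+1}\ge n_j/2$. For $2^l\le\lambda<2^{l+1}$ it
follows that $\sigma^2(\lambda)\ge e^{-2}n_l4^{-l}$ and
\[
\psi'''(\lambda)\le2^{-l}\sigma^2(\lambda)
+n_l\sum_{j<l}2^{l-j}8^{-j}e^{-2^{l-j}}\le C2^{-l}\sigma^2(\lambda).
\]
Hence $\gamma^2(\lambda)\le C/n_l\le C/m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Necessity follows from Theorems \ref{T2} and \ref{T4}. Conversely, $SC_0$
implies \eqref{AC} by \eqref{power}, and hence also \eqref{H2} and the
non-lattice property. Every sequence with $tH(\rho)\to\infty$ has a subsequence
in (II) or in (III), to which Theorem \ref{T2} or Theorem \ref{T3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
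In both cases $\gamma$ is bounded on $[1,\infty)$, so $a\to0$ and
$1/\sigma(\lambda)\le C\lambda$. For $\rho\ge1$ put $z_j=2^{-j}a(\rho)$, so
that $z_j\le C2^{-j}$. Lemmas \ref{LE}(b) and \ref{LF}(c) give, for $t_0\ge1$,
\begin{equation}\label{product}
F_{t_0,\rho}(1/z_j)\le\frac C{\sigma(\rho)}
\prod_{0\le i<j}\big(1+Ce^{-t_0\kappa_\rho(z_i)/4}\big).
\end{equation}
By Lemma \ref{LE}(c), $\kappa_\rho(z_i)\ge c$.

(i) Let $z\le a(\rho)$ be small, and let $\lambda\ge\rho$ satisfy
$2a(\lambda)=z$. If $\lambda\le z^{-1/2}$, then
$\gamma(\lambda)=a(\lambda)/\sigma(\lambda)\le C\sqrt z$. Otherwise
$\gamma^2(\lambda)\le C/\log\log(1/z)$ by hypothesis. In either case Lemma
\ref{LE}(c) gives $\kappa_\rho(z)\ge c\log\log(1/z)$. So
$\kappa_\rho(z_i)\ge c\log(i+2)$ for all $i$. For large $t_0$ the product in
\eqref{product} is bounded uniformly in $j$ and $\rho$. This is \eqref{H1} with
$w_\lambda$ replaced by $1$.

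(ii) There is $\beta>0$ such that, for large $\rho$,
\[
w_\rho(\theta)\le(1+\theta/\rho)^{-\beta}\le C(1+a(\rho)\theta)^{-\beta}.
\]
For large $t_0$ the product in \eqref{product} is at most $2^{j\beta/2}$.
Summing over the ranges $1/z_{j-1}<\theta\le1/z_j$ gives \eqref{H1}.
\end{proof}

\end{document}
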